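\documentclass{amsart}

\usepackage[mathcal]{euscript}
\usepackage{amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cK}{\langle \mathcal{K} \rangle}
\newcommand{\SSet}{\mathcal{SS}}
\newcommand{\pro}{\textup{pro-}}
\newcommand{\map}{\rightarrow}
\newcommand{\bd}{\partial\Delta}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

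\begin{document}

\title[Pro-simplicial sets and Vop\v{e}nka's principle]
{Model structures on pro-simplicial sets and Vop\v{e}nka's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 55U35, 55P60; Secondary 03E55, 18N40}
\keywords{Model structures, pro-spaces, localization, Vop\v{e}nka's principle}

\begin{abstract}
Isaksen constructed a proper simplicial model structure on pro-simplicial
sets whose weak equivalences are detected by maps into truncated spaces.
We replace the truncated spaces by an arbitrary class $\K$ of spaces.
The model structure exists whenever $\K$ has solution sets, and it is proper
exactly when the class generated by $\K$ is closed under dependent products.
Existence for all $\K$ is equivalent to Vop\v{e}nka's principle.  For classes
of pro-spaces, existence fails outright.  We also show that Isaksen's
homotopy category is not the homotopy category of any cofibrantly generated or
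fibrantly generated model category.
\end{abstract}

\maketitle

\section{Introduction}
\label{sctn:intro}

The category $\pro\SSet$ of pro-simplicial sets carries many homotopy theories,
and the useful ones are specified by a choice of test spaces.  Given a class
$\K$ of Kan complexes, call a map $X \map Y$ of pro-spaces a
{\em $\K$-equivalence} if
$$\colim_t \Map(Y_t, K) \map \colim_s \Map(X_s, K)$$
is a weak equivalence for every $K$ in $\K$.  The class of all Kan complexes
gives the strict theory of Edwards and Hastings \cite{EH}.  The truncated
spaces give the equivalences that Artin and Mazur \cite{AM} needed for \'etale
homotopy.  The spaces $K(\Z/p,n)$ give $p$-profinite completion.

For the truncated spaces, Isaksen \cite[Theorem 6.4]{I1} proved that the
$\K$-equivalences belong to a proper simplicial model structure, and that this
structure is not cofibrantly generated.  Fausk and Isaksen \cite{FI} extended
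the construction to filtered model categories.  Functoriality of
factorizations in pro-categories was taken up by Chorny \cite{Ch} and by Barnea
and Schlank \cite{BS1}.

Other choices of $\K$ have also been treated.  Christensen and Isaksen
\cite[Theorem 4.4]{CI} obtained a left proper model structure for every
{\em set} $\K$; see \cite{BHH} and \cite{BM} for further developments.  Isaksen
\cite{I3} handled one more proper class, the Eilenberg--Mac\,Lane spaces of all
modules over a ring, by bounding the sizes of the modules.  These results do
not say which proper classes are allowed, or which of the resulting structures
are right proper.

We show that the model structure exists for {\em every} class $\K$ if and only
if Vop\v{e}nka's principle holds (Theorem \ref{thm:VP}).  The principle is
needed even for classes of spaces $K(G,n)$ with $G$ abelian and $n$ fixed, and
even if the cofibrations may be chosen freely.  Large cardinals are not needed
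when $\K$ satisfies a solution set condition, which covers all the classes
above and every $\Sigma_1$-definable class.  The result cannot be extended to
classes of non-constant test objects, since for these we give a counterexample
in ZFC (Theorem \ref{thm:pro}).

The situation for ordinary spaces is different.  There, the existence of
localizations at arbitrary classes was deduced from Vop\v{e}nka's principle in
\cite{CSS}, but Casacuberta and Guti\'errez \cite{CG} showed that it is
equivalent to the {\em weak} Vop\v{e}nka principle, which is strictly weaker by
work of Wilson \cite{W}.  We obtain the full principle because a map from an
infinite product of pro-spaces to a space involves only finitely many factors.

We also sharpen the other two assertions of Isaksen's theorem (Theorem
\ref{thm:main}).  Under the solution set condition, the model structure is
right proper if and only if the class generated by $\K$ is closed under
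dependent products.  This gives a family of proper structures that includes
Isaksen's, and it decides properness for all the structures of \cite{I3}.
Furthermore, the failure of cofibrant generation cannot be repaired by changing
the model.  If the homotopy groups of the test spaces are unbounded in size,
then the homotopy category is not equivalent to that of any cofibrantly
generated or fibrantly generated model category.  The results of
\cite[Section 19]{I1} and \cite[Section 5]{I2} concern only model structures on
$\pro\SSet$ itself.

Several ingredients are borrowed.  The factorization is an instance of Chorny's
small object argument for classes \cite{Ch}, and a related smallness condition
appears in \cite{BS2}.  The set-theoretic sources of solution sets are those of
\cite{RT} and \cite{BCMR}.  The link between dependent products and
localizations that respect base change is known from Gepner and Kock \cite{GK},
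and Haine, Holzschuh, and Wolf \cite{HHW} proved the corresponding base change
property for protruncation and profinite completion.  Both counterexamples use
Prze\'zdziecki's embeddings of graphs into groups \cite{P1} \cite{P2}.

We do not claim that our factorizations are functorial.  We also do not decide
whether large cardinals can be avoided for classes that are closed under
dependent products.

Sections \ref{sctn:prelim-pro} and \ref{sctn:prelim-class} fix terminology.
Sections \ref{sctn:structure} and \ref{sctn:compare} state the main theorems
and apply them to known homotopy theories.  The proofs occupy Sections
\ref{sctn:we}--\ref{sctn:cofibgen}.  We work in G\"odel--Bernays set theory with
global choice, which is conservative over ZFC, and we use \cite{Hi} as a
reference for model categories.

\section{Preliminaries on Pro-Spaces}
\label{sctn:prelim-pro}

A {\em space} is a simplicial set.  We regard sets as discrete spaces and
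spaces as constant pro-spaces.  For pro-spaces $X$ and $Y$,
$$\Map(X,Y) = \lim_t \colim_s \Map(X_s, Y_t).$$
The category $\pro\SSet$ is complete and cocomplete \cite[Proposition 11.1]{I1},
and its finite limits are computed levelwise.  If $a \mapsto X^a$ is a
cofiltered diagram of pro-spaces and $T$ is a space, then the construction of
cofiltered limits \cite[Section 2.1]{I3} gives
\begin{equation}
\label{eqn:cosmall}
\Map(\lim_a X^a, T) \cong \colim_a \Map(X^a, T).
\end{equation}
Limits of pro-spaces are always formed in $\pro\SSet$.  In particular, an
infinite product is the cofiltered limit of its finite subproducts.

A {\em cofibration} is a map isomorphic to a levelwise monomorphism.  A
{\em strict weak equivalence} is a map isomorphic to a levelwise weak
equivalence.

\begin{theorem}[\cite{EH}, {\cite[Theorems 4.15 and 4.17]{I2}}]
\label{thm:strict}
The cofibrations and strict weak equivalences belong to a proper simplicial
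model structure on $\pro\SSet$.  Every object is cofibrant.  Reedy fibrations
indexed by cofinite directed sets, and in particular Kan fibrations of spaces,
are strict fibrations.
\end{theorem}

\begin{lemma}
\label{lem:holim}
Let $Y$ be a system of Kan complexes indexed by a cofinite directed set, and
let $Y^f$ be a strictly fibrant replacement.  Then
$\Map(X, Y^f) \simeq \holim_t \Map(X, Y_t)$, naturally in $X$.
\end{lemma}

\begin{proof}
We may take $Y^f$ to be a Reedy fibrant replacement.  The functor $\Map(X,-)$
on spaces preserves finite limits, Kan fibrations, and weak equivalences of Kan
complexes.  So $t \mapsto \Map(X, Y^f_t)$ is a Reedy fibrant replacement of
$t \mapsto \Map(X,Y_t)$, and its limit is $\Map(X,Y^f)$.
\end{proof}

Our model for $K(G,n)$ is the usual simplicial abelian group of cocycles.  Then
$\Map(X, K(G,n))$ is a simplicial abelian group, and
\begin{equation}
\label{eqn:cohlgy}
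\pi_i \Map(X, K(G,n)) \cong H^{n-i}(X;G) = \colim_s H^{n-i}(X_s;G).
\end{equation}

\section{Preliminaries on Classes of Spaces}
\label{sctn:prelim-class}

Let $\K$ be a class of Kan complexes.

\begin{definition}
\label{defn:closure}
The class $\cK$ is the smallest class of Kan complexes that contains $\K$ and
the point, is closed under homotopy retracts, and contains $B' \times_B E$
whenever it contains $B$, $B'$, and $E$ and the map $E \map B$ is a Kan
fibration.
\end{definition}

Thus $\cK$ is closed under weak equivalences, homotopy pullbacks, and loop
spaces.  By induction on cells, it contains $K^L$ whenever $K$ is in $\cK$ and
$L$ is finite.

\begin{definition}
\label{defn:ssc}
The class $\K$ {\em has solution sets} if for every space $A$ there is a set of
maps $A \map K_i$, with each $K_i$ in $\K$, such that every map from $A$ to a
member of $\K$ factors through one of them.
\end{definition}

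Let $p: E \map B$ be a Kan fibration and let $K$ be a Kan complex.  The
{\em dependent product} $\Pi_p K$ is the space over $B$ defined by
$\Hom_B(Y, \Pi_p K) = \Hom(Y \times_B E, K)$.  Pullback along $p$ preserves
trivial cofibrations, so $\Pi_p K \map B$ is a Kan fibration.  Its fiber over
$b$ is $\Map(E_b, K)$.  Passing to filtered colimits, we obtain
\begin{equation}
\label{eqn:Pi}
\Map_B(Y, \Pi_p K) \cong \Map(Y \times_B E, K)
\end{equation}
for every pro-space $Y$ over $B$.  The left side denotes the fiber of
$\Map(Y, \Pi_p K) \map \Map(Y,B)$ over the structure map.

\begin{definition}
\label{defn:Pi}
The class $\cK$ is {\em closed under dependent products} if it contains
$\Pi_p K$ whenever it contains $E$, $B$, and $K$.
\end{definition}

{\em Vop\v{e}nka's principle} states that in every proper class of first-order
structures for a fixed language, some member embeds elementarily into another.
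It implies the existence of measurable cardinals, so it fails in the
constructible universe.  See \cite[Chapter 6 and Appendix]{AR}.

\section{Model Structure}
\label{sctn:structure}

\begin{definition}
\label{defn:we}
Let $\K$ be a class of strictly fibrant pro-spaces.  A map $f$ is a
{\em $\K$-equivalence} if $\Map(f,K)$ is a weak equivalence for every $K$ in
$\K$.  A map is a {\em $\K$-fibration} if it has the right lifting property with
respect to all cofibrations that are $\K$-equivalences.
\end{definition}

If the cofibrations, $\K$-equivalences, and $\K$-fibrations form a model
structure, we call it the {\em $\K$-model structure}.  Except in Theorem
\ref{thm:pro} and its proof, $\K$ consists of Kan complexes.

\begin{theorem}
\label{thm:main}
Let $\K$ be a class of Kan complexes that has solution sets.

(a) The $\K$-model structure exists.  It is left proper and simplicial, and a
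Kan complex is fibrant in it if and only if it belongs to $\cK$.

(b) It is right proper if and only if $\cK$ is closed under dependent products.

(c) It is not cofibrantly generated.  If the groups $\pi_n(K,x)$, for $K$ in $\K$
and $n \geq 1$, have unbounded cardinality, then its homotopy category is not
equivalent to the homotopy category of any cofibrantly generated or fibrantly
generated model category.
\end{theorem}

\begin{proof}
Part (a) is Propositions \ref{prop:axioms} and \ref{prop:fibrant}, and part (b)
is Proposition \ref{prop:proper}.  No model structure on $\pro\SSet$ with all
objects cofibrant is cofibrantly generated \cite[Corollary 19.3]{I1}.  The rest
of (c) is Proposition \ref{prop:not-generated}.
\end{proof}

Every set of Kan complexes has solution sets.  So does every class that is
$\Sigma_1$-definable with parameters, by Proposition \ref{prop:Sigma1}.  The next
theorem identifies what is needed to remove the hypothesis altogether.

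\begin{theorem}
\label{thm:VP}
Fix $n \geq 1$.  The following statements are equivalent.

(a) Vop\v{e}nka's principle holds.

(b) Every class of Kan complexes has solution sets.

(c) The $\K$-model structure exists for every class $\K$ of Kan complexes.

(d) For every class $\A$ of abelian groups, there is some model structure on
$\pro\SSet$ whose weak equivalences are the maps that induce isomorphisms on
$H^i(-;G)$ for all $i \leq n$ and all $G$ in $\A$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:VP-ssc} shows that (a) implies (b), and Theorem
\ref{thm:main} shows that (b) implies (c).  By \eqref{eqn:cohlgy}, (c) implies
(d).  Proposition \ref{prop:converse} shows that (d) implies (a).
\end{proof}

Christensen and Isaksen observe in \cite[Section 4]{CI} that their theorem holds
for sets of non-constant pro-spaces as well.  No large cardinal axiom extends
this to classes.

\begin{theorem}
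\label{thm:pro}
There is a class $\K$ of strictly fibrant pro-spaces, each a system of spaces
of type $K(\pi,1)$, such that the $\K$-equivalences are not the weak
equivalences of any model structure on $\pro\SSet$.
\end{theorem}

The proof is in Section \ref{sctn:nonexist}.

\section{Comparison with Other Theories}
\label{sctn:compare}

Nothing in this section is used later.  Recall that a Kan complex $K$ is
{\em $A$-null} if the inclusion of constant maps $K \map \Map(A,K)$ is a weak
equivalence.  We write $\Sigma$ for unreduced suspension.

\begin{corollary}
\label{cor:null}
Let $A$ be a non-empty space, and let $\K$ be the class of Kan complexes that
are $\Sigma^n A$-null for some $n$.  The $\K$-model structure exists and is proper
and simplicial.  Its homotopy category is not that of any cofibrantly generated
or fibrantly generated model category.  For $A = S^0$ it is the model structure
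of \cite[Theorem 6.4]{I1}.
\end{corollary}

\begin{proof}
The $\Sigma^n A$-nullifications of a space \cite[Chapter 1]{DF}, taken to be
cofibrations with fibrant targets, form a solution set.  The
$\Sigma^n A$-null spaces are $\Sigma^{n+1} A$-null, and they are closed under
homotopy pullbacks, homotopy retracts, and the functors $\Map(L,-)$.  Hence
$\cK = \K$.  A fibration with null base and null fibers has null total space,
so $\K$ is closed under dependent products.  It contains every $K(\pi,1)$.  Thus
all parts of Theorem \ref{thm:main} apply.

For $A = S^0$, the class $\K$ consists of the truncated Kan complexes.  These are
fibrant in Isaksen's structure, so his weak equivalences are $\K$-equivalences.
Conversely, each of his fibrant objects is a retract of a Reedy fibrant system
of truncated spaces \cite[Proposition 6.6 and Lemma 14.1]{I1}.  By Lemma
\ref{lem:holim}, a $\K$-equivalence induces a weak equivalence on mapping
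spaces into every such object.  It is therefore a weak equivalence in his sense.
\end{proof}

In particular, this gives a proof of properness for Isaksen's structure that is
independent of the original argument and of its correction in
\cite[Remark 4.16]{I2}.

\begin{corollary}
\label{cor:cohlgy}
Let $\A$ be a non-empty class of non-zero abelian groups.  Suppose that the class
$\K$ of all $K(G,n)$, with $G$ in $\A$ and $n \geq 0$, has solution sets.  The
$\K$-model structure is right proper if and only if there is a prime $p$ such
that every member of $\A$ is a finite $p$-group.
\end{corollary}

\begin{proof}
The spaces whose components are all nilpotent are closed under homotopy
retracts and homotopy pullbacks \cite[Section 4.4]{MP}, so they include $\cK$.
Let $G$ and $H$ be in $\A$.  The dependent product of $BG$ along $EH \map BH$ is
a classifying space of $G^H \rtimes H$, which contains the wreath product
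$G \wr H$.  If the structure is right proper, then $G \wr H$ is therefore
nilpotent.  By Baumslag's theorem \cite{Ba}, this forces $H$ to be a finite
$p$-group and $G$ to be a $p$-group for the same prime.  Since $G$ and $H$ are
arbitrary, the condition is necessary.

Now assume the condition.  Call a space {\em $p$-finite} if it is truncated, has
finitely many components, and has finite $p$-groups as homotopy groups.  Long
exact sequences show that every member of $\cK$ is $p$-finite.  We claim the
converse.  For $G$ in $\A$, the space $K(\Z/p,n)$ is a retract of the homotopy
fiber of multiplication by $p$ on $K(G,n)$.  So $\cK$ contains every
$K(\Z/p,n)$, and hence every finite set.  Any $p$-finite space is obtained from
a finite set by repeatedly replacing one component with the homotopy fiber of a
map from that component to some $K(\Z/p,n)$.  The result of such a step is a
retract of the homotopy fiber of the map extended by zero on the other
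components.  This proves the claim.

A $p$-finite space $F$ has a model with finite skeleta.  So for $p$-finite $K$,
the space $\Map(F,K)$ is equivalent to $K^L$ for some finite $L$, and it is
$p$-finite.  A fibration with $p$-finite base and fibers has $p$-finite total
space.  Hence $\cK$ is closed under dependent products.
\end{proof}

The sufficiency is the model-categorical form of a result in
\cite[Section 3]{HHW}.  For a non-zero ring $R$, the corollary shows that the
$R$-cohomological structure of \cite{I3} is right proper exactly when $R$ is
finite of prime power order.  The $R$-homological structure of \cite{I3} is never
right proper.  Here $\A$ is the class of non-zero $R$-modules, and solution sets
exist because a cocycle on a given space takes values in a submodule of bounded
size.

\section{Weak Equivalences}
\label{sctn:we}

For $K$ in $\K$ and $n \geq 0$, let $q_{K,n}$ be the restriction map
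$K^{\Delta^n} \map K^{\bd^n}$.  It is a Kan fibration between members of $\cK$.

\begin{lemma}
\label{lem:we}
(a) The $\K$-equivalences include the strict weak equivalences and have the
two-out-of-three property.  They are closed under retracts and under cofiltered
limits of arrows.

(b) Every $\K$-equivalence is a $\cK$-equivalence.

(c) Every Kan fibration between members of $\cK$ is a $\K$-fibration.

(d) A map with the left lifting property with respect to all $q_{K,n}$ is a
$\K$-equivalence.
\end{lemma}

\begin{proof}
Part (a) follows from Theorem \ref{thm:strict} and \eqref{eqn:cosmall}.  For (b),
fix a $\K$-equivalence $f$.  The Kan complexes $T$ for which $\Map(f,T)$ is a weak
equivalence form a class with all the closure properties in Definition
\ref{defn:closure}.

For (c), let $i: X \map Y$ be a cofibration and a $\K$-equivalence, and let
$E \map B$ be a Kan fibration in $\cK$.  The map
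$$\Map(Y,E) \map \Map(X,E) \times_{\Map(X,B)} \Map(Y,B)$$
is a fibration by Theorem \ref{thm:strict}.  By (b), $\Map(i,E)$ and $\Map(i,B)$
are trivial fibrations, so the displayed map is also a weak equivalence.  It is
therefore surjective on vertices.

For (d), a map $i$ lifts against $q_{K,n}$ if and only if $\bd^n \map \Delta^n$
lifts against $\Map(i,K)$.  So $\Map(i,K)$ is a trivial fibration.
\end{proof}

\section{Lifting and Factorization Axioms}
\label{sctn:lift-factor}

In this section and the next, $\K$ has solution sets.

\begin{definition}
\label{defn:cocell}
A map $Z \map Y$ is a {\em cocell map} if $Z$ is the limit of a tower
$$\cdots \map Z^2 \map Z^1 \map Z^0 = Y$$
in which each map is a pullback of a product of a set of maps $q_{K,n}$.
\end{definition}

Cocell maps are $\K$-fibrations by Lemma \ref{lem:we}(c).  The following
induction principle is our way of proving statements about them.

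\begin{lemma}
\label{lem:induct}
Consider a class of pro-spaces over $Y$ that contains $Y$ and is closed under
cofiltered limits.  Suppose that if it contains $Z$, then it contains
$Z \times_B E$ for every map $E \map B$ of the form $q_{K,n}$ and every map
$Z \map B$.  Then it contains every cocell map with target $Y$.
\end{lemma}

\begin{proof}
Write each product as the cofiltered limit of its finite subproducts.  This
exhibits $Z^{m+1}$ as a cofiltered limit of objects obtained from $Z^m$ by
finitely many pullbacks of the stated kind.
\end{proof}

\begin{proposition}
\label{prop:factor}
Every map $X \map Y$ factors as a $\K$-equivalence followed by a cocell map.
\end{proposition}

\begin{proof}
Put $Z^0 = Y$.  Suppose that $X \map Z^m$ has been constructed, and choose a level
representation of it.  A commutative square from $X_s \map Z^m_s$ to $q_{K,n}$ is
the same as a map to $K$ from the space
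$$P_{s,n} = (X_s \times \Delta^n) \amalg_{X_s \times \bd^n} (Z^m_s \times \bd^n).$$
Choose a solution set for each $P_{s,n}$.  Together these give a set $\Sigma_m$ of
squares $\sigma$ from $X \map Z^m$ to maps $q_{K_\sigma, n_\sigma}$.  Every square
from $X \map Z^m$ to some $q_{K,n}$ is represented at some level $s$.  It
therefore factors as a square $\sigma$ in $\Sigma_m$ with $n_\sigma = n$, followed
by the map $q_{K_\sigma,n} \map q_{K,n}$ induced by a map $K_\sigma \map K$.

Let $Z^{m+1} \map Z^m$ be the pullback of the product of the maps
$q_{K_\sigma,n_\sigma}$ along the bottom arrows of the squares in $\Sigma_m$.  The
top arrows lift $X \map Z^m$ to $Z^{m+1}$.  Let $Z = \lim_m Z^m$.

Consider a square from $X \map Z$ to $q_{K,n}$.  By \eqref{eqn:cosmall}, its bottom
arrow factors through some $Z^m$.  The resulting square factors through some
$\sigma$ in $\Sigma_m$, and
$$Z \map Z^{m+1} \map K_\sigma^{\Delta^n} \map K^{\Delta^n}$$
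is a lift.  By Lemma \ref{lem:we}(d), $X \map Z$ is a $\K$-equivalence.
\end{proof}

\begin{proposition}
\label{prop:axioms}
The $\K$-model structure exists and is left proper and simplicial.  Every
$\K$-fibration with target $Y$ is a retract, over $Y$, of a strictly trivial
fibration followed by a cocell map.
\end{proposition}

\begin{proof}
The two-out-of-three and retract axioms follow from Theorem \ref{thm:strict} and
Lemma \ref{lem:we}(a).  A strictly trivial fibration is both a $\K$-fibration and a
$\K$-equivalence, so the strict structure supplies one factorization.

For the other, write a map as $pi$ using Proposition \ref{prop:factor}.  Then
write $i = rj$, where $j$ is a cofibration and $r$ is a strictly trivial
fibration.  The map $j$ is a $\K$-equivalence, and $pr$ is a $\K$-fibration.  If
the original map is a $\K$-fibration, then it lifts against $j$, so it is a
retract of $pr$ over its target.

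One lifting axiom holds by definition.  For the other, let $f$ be a
$\K$-fibration and a $\K$-equivalence.  Write $f = rj$ with $j$ a cofibration and $r$
a strictly trivial fibration.  Then $j$ is a $\K$-equivalence, so $f$ is a retract
of $r$ and lifts against all cofibrations.

Left properness holds because all objects are cofibrant.  Finally, let
$i: X \map Y$ be a cofibration and let $L \map L'$ be a monomorphism of spaces.  By
Theorem \ref{thm:strict}, their pushout product is a cofibration, and it is a
strict weak equivalence if $L \map L'$ is a weak equivalence.  Applying
$\Map(-,K)$ to it gives
$$\Map(Y,K)^{L'} \map \Map(X,K)^{L'} \times_{\Map(X,K)^L} \Map(Y,K)^L.$$
If $i$ is a $\K$-equivalence, then $\Map(i,K)$ is a trivial fibration, and hence so
is this map.  Thus the model structure is simplicial.
\end{proof}

For sets $\K$, the next statement is essentially contained in
\cite[Proposition 4.9]{CI}.

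\begin{proposition}
\label{prop:fibrant}
A Kan complex is fibrant in the $\K$-model structure if and only if it belongs
to $\cK$.
\end{proposition}

\begin{proof}
Members of $\cK$ are fibrant by Lemma \ref{lem:we}(c).

Call a pro-space $Z$ {\em good} if every map from $Z$ to a space factors through a
member of $\cK$.  The point is good, and cofiltered limits of good pro-spaces are
good by \eqref{eqn:cosmall}.  Suppose that $Z$ is good, that $E \map B$ is one of
the maps $q_{K,n}$, and that $Z \map B$ is given.  A map from $Z \times_B E$ to a
space factors through some $Z_s \times_B E$.  The projection $Z \map Z_s$ factors
through some $K'$ in $\cK$.  So the map factors through $K' \times_B E$, which is
in $\cK$.  By Lemma \ref{lem:induct}, $Z$ is good whenever $Z \map *$ is a cocell
map.

Now let $T$ be a Kan complex that is fibrant in the $\K$-model structure.  Choose
a $\K$-equivalence $i: T \map Z$ such that $Z \map *$ is a cocell map.  Then
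$\Map(i,T)$ is a weak equivalence, so there is a map $g: Z \map T$ with $gi$
homotopic to the identity.  Since $g$ factors through a member of $\cK$, the space
$T$ is a homotopy retract of that member.
\end{proof}

\section{Properness}
\label{sctn:proper}

\begin{proposition}
\label{prop:proper}
The $\K$-model structure is right proper if and only if $\cK$ is closed under
dependent products.
\end{proposition}

\begin{proof}
Suppose that $\cK$ is closed under dependent products.  Let $p: E \map B$ be a Kan
fibration in $\cK$, and let $X' \map Z$ be a $\K$-equivalence of pro-spaces over
$B$.  For $K$ in $\K$, consider the map from the fibration
$\Map(Z, \Pi_p K) \map \Map(Z,B)$ to the fibration
$\Map(X', \Pi_p K) \map \Map(X',B)$.  By Lemma \ref{lem:we}(b), it is a weak
equivalence on total spaces and on bases, hence on fibers.  By \eqref{eqn:Pi}, it
follows that $X' \times_B E \map Z \times_B E$ is a $\K$-equivalence.

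Now fix a $\K$-equivalence $X \map Y$, and consider the class of $Z$ over $Y$ for
which $X \times_Y Z \map Z$ is a $\K$-equivalence.  The previous paragraph and
Lemma \ref{lem:we}(a) verify the hypotheses of Lemma \ref{lem:induct}, so this
class contains every cocell map.  If it contains $Z$ and $Z' \map Z$ is a strictly
trivial fibration, then it contains $Z'$, because
$X \times_Y Z' \map X \times_Y Z$ is also a strictly trivial fibration.  The class
is closed under retracts as well.  By Proposition \ref{prop:axioms}, it contains
every $\K$-fibration.  This is right properness.

Conversely, suppose that the structure is right proper.  Let $p: E \map B$ be a
Kan fibration in $\cK$, and let $K$ be in $\cK$.  Let $X \map Y$ be a trivial
cofibration in the $\K$-model structure, and let $Y \map B$ be any map.  The map
$$X \times_B E \map Y \times_B E$$
is a cofibration, since pullbacks of monomorphisms of spaces are monomorphisms.
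It is a $\K$-equivalence, since $Y \times_B E \map Y$ is a $\K$-fibration by Lemma
\ref{lem:we}(c).  Hence it lifts against $K \map *$.  By \eqref{eqn:Pi}, this says
that $\Pi_p K \map B$ is a $\K$-fibration.  So $\Pi_p K$ is fibrant, and it belongs
to $\cK$ by Proposition \ref{prop:fibrant}.
\end{proof}

\section{Solution Sets}
\label{sctn:ssc}

The two arguments in this section are standard; compare \cite{BCMR} and
\cite{RT}.

\begin{proposition}
\label{prop:Sigma1}
Every class $\K$ of Kan complexes that is $\Sigma_1$-definable with parameters has
solution sets.
\end{proposition}

\begin{proof}
Write $\K = \{ K \mid \exists w\, \varphi(K,w,a) \}$, where $\varphi$ has only bounded
quantifiers.  Given a space $A$, let $S$ be a transitive set that contains $A$,
$a$, and the simplex category.  Let $g: A \map K$ be a map with $K$ in $\K$, and
let $w$ be a witness for $K$.  For large $\theta$, choose an elementary submodel
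$N$ of $H_\theta$ of size $|S|$ that includes $S \cup \{g,K,w\}$.

The transitive collapse $\pi$ of $N$ fixes every element of $S$.  Bounded formulas
are absolute, so $\pi(K)$ belongs to $\K$ and $\pi(g): A \map \pi(K)$ is a
simplicial map.  The inverse of $\pi$ restricts to a simplicial map
$\pi(K) \map K$, whose composite with $\pi(g)$ is $g$.  Since $\pi(K)$ has at most
$|S|$ simplices, the maps $\pi(g)$ form a set up to isomorphism.
\end{proof}

\begin{proposition}
\label{prop:VP-ssc}
Under Vop\v{e}nka's principle, every class $\K$ of Kan complexes has solution sets.
\end{proposition}

\begin{proof}
Suppose that $A$ has no solution set.  Recursively choose maps
$g_\alpha: A \map K_\alpha$, for all ordinals $\alpha$, such that $K_\alpha$ is in $\K$
and $g_\beta$ does not factor through $g_\alpha$ for $\alpha < \beta$.  These are
pairwise non-isomorphic under $A$, so after passing to a subsequence we may assume
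that the cardinalities of the $K_\alpha$ are strictly increasing.

Regard $K_\alpha$ as a first-order structure, with relations for the degrees and
the simplicial operators and with a constant for each simplex of $A$.  Some
$K_\alpha$ embeds elementarily into another $K_\beta$.  Comparing cardinalities shows
that $\alpha < \beta$.  But the embedding factors $g_\beta$ through $g_\alpha$, which is
a contradiction.
\end{proof}

\section{Non-Existence of Model Structures}
\label{sctn:nonexist}

In the homotopy category of a model category, the morphisms between two objects
form a set.  In both counterexamples we contradict this by producing a proper
class of endomorphisms of one object.

A {\em graph} is a set with a binary relation.  We use three published facts.
\begin{enumerate}
\item If Vop\v{e}nka's principle fails, then there are graphs $E_\alpha$ and
$R_\alpha$, indexed by all ordinals, with the following properties.  The only maps
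among the $E_\alpha$ are the identities.  There is exactly one map
$R_\alpha \map R_\beta$ if $\alpha \leq \beta$, and there is none otherwise
\cite[Section 6.A, Lemma 6.3]{AR}.
\item Every accessible category embeds fully into the category of graphs
\cite[Theorem 2.65]{AR}.
\item There is a functor $D$ from graphs to abelian groups that induces
isomorphisms $\Z[\Hom(\Gamma,\Gamma')] \cong \Hom(D\Gamma, D\Gamma')$ \cite{P2}.
\end{enumerate}
By (2), there is also a functor $D$ as in (3) on the category of pairs of graphs.

\begin{proposition}
\label{prop:converse}
If Vop\v{e}nka's principle fails, then statement (d) of Theorem \ref{thm:VP} fails
for every $n \geq 1$.
\end{proposition}

\begin{proof}
Define abelian groups
$$G_\alpha = D(R_\alpha, E_\alpha), \qquad H_\lambda = D(R_\lambda, \emptyset),
\qquad A = H_0.$$
The unique maps of pairs of graphs induce homomorphisms
$u_\alpha: A \map G_\alpha$ and $v_\lambda: A \map H_\lambda$.  The group
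$\Hom(A,G_\beta)$ is infinite cyclic on $u_\beta$.  Moreover,
$$\Hom(G_\alpha, G_\beta) =
\begin{cases} \Z & \alpha = \beta \\ 0 & \alpha \neq \beta, \end{cases}
\qquad
\Hom(H_\lambda, G_\beta) =
\begin{cases} \Z & \lambda \leq \beta \\ 0 & \lambda > \beta. \end{cases}$$
In the non-zero cases, restriction along $u_\alpha$ or $v_\lambda$ takes a generator
to $u_\beta$.

Let $Y^\lambda$ be the pro-group formed by the products
$H_\lambda \times \prod_{\alpha \in S} G_\alpha$, where $S$ ranges over the finite
subsets of $\lambda$.  Let $j_\lambda: A \map Y^\lambda$ have components $v_\lambda$ and
$u_\alpha$.  For every $\beta$,
$$\Hom(Y^\lambda, G_\beta) = \Hom(H_\lambda, G_\beta) \oplus
\bigoplus_{\alpha < \lambda} \Hom(G_\alpha, G_\beta).$$
Exactly one summand is non-zero, so
$j_\lambda^*: \Hom(Y^\lambda, G_\beta) \map \Hom(A, G_\beta)$ is an isomorphism.

Let $\A$ be the class of all $G_\beta$, and suppose that a model structure as in (d)
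exists.  Apply $K(-,n)$ levelwise.  For a pro-abelian group $Y$, the group
$H^i(K(Y,n);G)$ is $G$ for $i = 0$, is zero for $0 < i < n$, and is $\Hom(Y,G)$ for
$i = n$.  Hence each $K(j_\lambda,n)$ is a weak equivalence.

Let $e_\alpha: A \map Y^{\alpha+1}$ have component $u_\alpha$ in the factor $G_\alpha$,
and let its other components be zero.  Then
$$t_\alpha = K(j_{\alpha+1},n)^{-1} \circ K(e_\alpha,n)$$
is an endomorphism of $K(A,n)$ in the homotopy category.  The functor
$H^n(-;G_\beta)$ descends to the homotopy category.  On
$H^n(K(A,n);G_\beta) \cong \Z$, the morphism $t_\alpha$ acts as the identity if
$\alpha = \beta$ and as zero otherwise.  So the $t_\alpha$ are pairwise distinct, which
is impossible.
\end{proof}

We turn to Theorem \ref{thm:pro}.  A {\em multigraph} consists of a set of
vertices, a set of edges, and source and target maps.  Prze\'zdziecki
\cite[Sections 4 and 5]{P1} constructs a functor $F$ from multigraphs to groups.
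The group $M = F\emptyset$ is finite, non-trivial, and centerless, and it embeds in
every $F\Gamma$.  We need the following properties.
\begin{enumerate}
\item[(i)] Every non-trivial homomorphism $F\Gamma \map F\Gamma'$ is conjugate to one
that is the identity on $M$ \cite[Lemmas 5.11 and 5.12]{P1}.
\item[(ii)] A homomorphism that is the identity on $M$ equals $Ff$ for a unique
$f: \Gamma \map \Gamma'$ \cite[Lemma 5.8]{P1}.
\item[(iii)] The group $F\Gamma'$ acts on a graph with a vertex $v$ whose stabilizer
is $M$.  The stabilizers of the edges at $v$ are proper subgroups of $M$, and a
subgroup that fixes two vertices fixes a path between them
\cite[Lemmas 5.3 and 5.6]{P1}.
\end{enumerate}
Write $\Phi\Gamma$ for the nerve of $F\Gamma$, and extend $\Phi$ levelwise to
pro-multigraphs.

\begin{lemma}
\label{lem:Phi}
Let $C$ and $L$ be pro-multigraphs, with $L$ indexed by a cofinite directed set.
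There is a weak equivalence, natural in $C$,
$$\Map(\Phi C, (\Phi L)^f) \simeq \Hom(C,L) \amalg \holim_t \Phi L_t.$$
\end{lemma}

\begin{proof}
Suppose that $g$ in $F\Gamma'$ centralizes $M$.  Then $M$ fixes both $v$ and $gv$.  It
fixes no edge at $v$, so (iii) gives $gv = v$.  Thus $g$ lies in the center of $M$,
and $g = 1$.

The space $\Map(\Phi\Gamma, \Phi\Gamma')$ is the nerve of the groupoid of homomorphisms
and conjugations.  The component of the trivial homomorphism is the space
$\Phi\Gamma'$ of constant maps.  By (i), (ii), and the previous paragraph, every other
component is contractible and contains exactly one $Ff$.  So
$$\Hom(\Gamma,\Gamma') \amalg \Phi\Gamma' \map \Map(\Phi\Gamma, \Phi\Gamma')$$
is a weak equivalence, natural in both variables.

Take the filtered colimit over the levels of $C$ and the homotopy limit over the
levels of $L$.  A homotopy limit over a directed set preserves binary coproducts of
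diagrams, because the index category is connected.  On diagrams of sets it is the
ordinary limit.  Lemma \ref{lem:holim} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pro}]
Give the interval of ordinals $[0,\alpha]$ its order topology, so that it is a
profinite space.  We define two pro-multigraphs $C^\alpha$ and $L^\alpha$, indexed by the
finite partitions of $[0,\alpha]$ into clopen sets.  At each level the vertices are
the blocks of the partition.  The edge set of $L^\alpha$ is $[0,\alpha]$ at every level,
and the edge $\gamma$ goes from the block of $\gamma$ to the block of
$\min(\gamma+1,\alpha)$.  To obtain $C^\alpha$, omit the edge $\alpha$.  In particular,
$C^0$ is a single vertex.

A map $C^\alpha \map L^\beta$ consists of a continuous map
$h: [0,\alpha] \map [0,\beta]$ on vertices and a function
$e: [0,\alpha) \map [0,\beta]$ on edges, subject to
$$e(\gamma) = h(\gamma), \qquad h(\gamma+1) = \min(e(\gamma)+1, \beta).$$
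By transfinite induction, using continuity at limit ordinals,
$h(\gamma) = \min(h(0)+\gamma, \beta)$.  Conversely, this formula defines a map for
every choice of $h(0)$.  So evaluation at $0$ is a bijection
$\Hom(C^\alpha, L^\beta) \map [0,\beta]$.

Let $\K$ consist of Reedy fibrant replacements of all the $\Phi L^\beta$.  Let
$a_\alpha$ and $b_\alpha$ be the maps $C^0 \map C^\alpha$ given by the vertices $0$ and
$\alpha$.  By Lemma \ref{lem:Phi}, $\Phi a_\alpha$ is a $\K$-equivalence.

Suppose that the $\K$-equivalences are the weak equivalences of a model structure.
Then $t_\alpha = (\Phi a_\alpha)^{-1} \circ \Phi b_\alpha$ is an endomorphism of $\Phi C^0$
in the homotopy category, and the functor $\pi_0 \Map(-, (\Phi L^\beta)^f)$ descends to
that category.  Its value on $\Phi C^0$ contains $\Hom(C^0, L^\beta) = [0,\beta]$, and
$t_\alpha$ sends the element $0$ to $\min(\alpha,\beta)$.  Taking $\beta$ large shows that
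the $t_\alpha$ are pairwise distinct, which is impossible.
\end{proof}

\begin{remark}
The use of the order topology to continue a construction through all limit
ordinals is in the spirit of the non-reflective subcategories of \cite{AR2}.
\end{remark}

\section{Non-Cofibrantly Generated Homotopy Theories}
\label{sctn:cofibgen}

We first isolate a consequence of cofibrant generation that is visible in the
homotopy category.  It requires no properness, and the generating cofibrations need
not have cofibrant sources.

\begin{lemma}
\label{lem:generated}
Let $\M$ be a cofibrantly generated model category.  There is a set $\G$ of objects
with the following property: an object $X$ of $\Ho(\M)$ is initial provided that every
morphism $G \map X$ in $\Ho(\M)$, with $G$ in $\G$, factors through the initial object.
\end{lemma}

\begin{proof}
Choose a trivial cofibration $\emptyset \map R$ with $R$ fibrant.  Let $\G$ be the set
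of pushouts $R \amalg_A B$, where $A \map B$ is a generating cofibration and $A \map R$
is any map.

Let $X$ be a fibrant object satisfying the hypothesis.  Factor $\emptyset \map X$ as a
trivial cofibration $\emptyset \map Z$ followed by a fibration $p: Z \map X$.  It
suffices to show that $p$ lifts against each generating cofibration $A \map B$.  Given
a lifting problem, put $G = Z \amalg_A B$.  We obtain a cofibration $j: Z \map G$ and a
map $g: G \map X$ with $gj = p$.

There is a weak equivalence $Z \map R$.  Its pushout $G \map R \amalg_A B$ along $j$ is a
weak equivalence, because $Z$ and $R$ are cofibrant
\cite[Proposition 13.1.2]{Hi}.  By hypothesis, $g$ therefore factors through $p$ in
$\Ho(\M)$.  Since $G$ is cofibrant and $p$ is a fibration between fibrant objects,
homotopy lifting gives a map $h: G \map Z$ with $ph = g$.

In the model category $\M/X$, the object $Z$ is cofibrant, fibrant, and weakly
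equivalent to the initial object.  So $hj$ is homotopic to the identity in $\M/X$.  By
homotopy extension along $j$, we may change $h$ over $X$ so that $hj$ is the identity.
Then $B \map G \map Z$ is the required lift.
\end{proof}

Dually, a fibrantly generated model category has a set $\G$ of objects such that $X$
is terminal in the homotopy category provided that every morphism from $X$ to a member
of $\G$ factors through the terminal object.  Both conclusions are invariant under
equivalence of categories.

\begin{proposition}
\label{prop:not-generated}
Suppose that $\K$ has solution sets and that the groups $\pi_n(K,x)$, for $K$ in $\K$
and $n \geq 1$, have unbounded cardinality.  Then the homotopy category of the
$\K$-model structure satisfies neither the conclusion of Lemma \ref{lem:generated} nor
its dual.
\end{proposition}

\begin{proof}
Let $\G$ be a set of pro-spaces, which we may assume to be fibrant.

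The set $\pi_n(K,x)$ is a homotopy retract of $\Omega^n K$.  So $\cK$ contains
arbitrarily large sets, and hence all sets.  For a pro-set $X$, it follows that
$\Hom(-,X)$ inverts $\K$-equivalences.  Thus $X$ is fibrant.  The space $\Map(G,X)$ is
discrete, so morphisms $G \map X$ in the homotopy category are just maps of pro-spaces.

We use the pro-set of \cite[Proposition 19.2]{I1}.  Choose an infinite cardinal
$\kappa$ greater than the size of every level of every member of $\G$.  Let $X$ be the
system of subsets of $\kappa$ whose complements have size less than $\kappa$.  Suppose
that $G \map X$ is a map with $G$ in $\G$.  Its projection to $\kappa$ is represented by
a map $G_s \map \kappa$, whose image $S$ has size less than $\kappa$.  Some $G_t$ then maps
into both $S$ and $\kappa \setminus S$.  So $G_t$ is empty and $G$ is initial.  But $X$ is
not initial in the homotopy category, since it has no map to the empty set.  This
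contradicts the conclusion of Lemma \ref{lem:generated}.

For the dual, choose for each $G$ in $\G$ a strictly equivalent system of Kan complexes
indexed by a cofinite directed set.  Let $\kappa$ be an uncountable cardinal greater than
the sizes of all their levels.  By taking loop spaces, we find $T$ in $\cK$ with a
fundamental group of size at least $\kappa$.  Choose a free group $P$ and a map
$BP \map T$ that is surjective on this fundamental group.  Let $X$ be the system of
nerves $BN$, where $N$ ranges over the subgroups of $P$ of index less than $\kappa$.

None of these subgroups maps trivially to $\pi_1 T$.  So $X \map T$ is not homotopic to a
constant map.  By Lemma \ref{lem:we}(b), $X \map *$ is not a $\K$-equivalence, and $X$ is
not terminal in the homotopy category.

Now let $T'$ be a Kan complex of size less than $\kappa$.  Evaluation at the basepoint is
a fibration $\Map(X,T') \map T'$.  Each $BN$ is equivalent to a wedge of circles, so for
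$k \geq 0$ the $k$th homotopy set of the fiber over $x$, based at the constant map, is
$$\colim_N \Hom(N, \pi_{k+1}(T',x)).$$
This set is trivial, because the kernel of any such homomorphism again has index less
than $\kappa$ in $P$.  Hence $\Map(*,T') \map \Map(X,T')$ is a weak equivalence.  By Lemma
\ref{lem:holim}, the same is true with $T'$ replaced by any $G$ in $\G$.  So every
morphism $X \map G$ in the homotopy category factors through the terminal object.
\end{proof}

\end{document}
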